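\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\fld}[1]{\CC\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Tri}{Tri}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Free Bosonic Vertex Algebras]{Free Bosonic Vertex Algebras and Their Automorphisms}
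\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matsuo and Nagatomo found all conformal vectors and all automorphisms, graded or not, of the vertex algebra of one free boson. Their method relies on the absence of non-trivial commutative vectors, and so does not apply to two or more bosons.

We classify the conformal vectors for any number of free bosons. For two bosons and for the $\beta\gamma$-system we determine the full automorphism group, which is an infinite-dimensional amalgamated product. We also prove that every endomorphism of the algebra of two bosons is an automorphism, and that this fails for fourteen or more bosons.
\end{abstract}

\maketitle

\section*{Introduction}

A vertex operator algebra is a vertex algebra with a chosen conformal vector, and its symmetries are usually required to fix that vector. Forgetting the choice leads to two basic problems: to find all conformal vectors, and to find the full automorphism group. No grading has to be respected, so neither problem is finite-dimensional.

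Matsuo and Nagatomo \cite{MN} solved both problems for the Heisenberg vertex algebra of rank one. They showed that its only \emph{commutative} vectors, i.e.\ solutions of $[P_\la P]=0$, are the multiples of the vacuum, and they pointed out that their method is not valid in general. Indeed, in rank two there are already infinite-dimensional commutative subalgebras. Conformal vectors compatible with the standard grading were studied by Lian \cite{Ln} and by Chu and Lin \cite{CL}. Moriwaki \cite{Mo} proved that the conformal vectors of strong CFT type in a simple vertex algebra are conjugate, and determined the full automorphism groups of the real parts of unitary vertex operator algebras. To our knowledge, both problems have remained open for every complex Heisenberg algebra of rank greater than one, and so has the second one for the $\beta\gamma$-system.

We solve the first problem in every rank, and the second in rank two and for the $\beta\gamma$-system. All algebras below are over $\CC$.

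\subsection{Free bosons and their conformal vectors}
Let $\hh$ be an $n$-dimensional space with a non-degenerate symmetric form. The Heisenberg vertex algebra $\HH_n$ is freely generated by $\hh$ with $[h_\la h']=\la(h,h')$. A \emph{conformal vector} is a Virasoro vector $\nu$ such that $\nu_{(0)}$ is the translation operator $\p$ and $\nu_{(1)}$ is diagonalizable. As in \cite{MN}, nothing is assumed about the eigenvalues or their multiplicities. The familiar examples are the Feigin--Fuchs vectors $\omega_h=\omega+\p h$, $h\in\hh$, where $\omega$ is the standard conformal vector. Their central charge is $n-12(h,h)$.

\begin{theorem}\label{main.conf}
Every conformal vector of $\HH_n$ is conjugate under $\Aut\HH_n$ to some $\omega_h$. The vectors $\omega_h$ and $\omega_{h'}$ are conjugate if and only if $h'\in O(\hh)h$.
\end{theorem}

Thus for $n\geq2$ there is exactly one conformal structure of each central charge $c\neq n$, and there are two with $c=n$.

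\subsection{Automorphism groups}
For $k\in\{0,1\}$ let $V_k$ be the vertex algebra freely generated by two even fields with
\begin{equation}\label{eq.rel}
[x_\la x]=[y_\la y]=0,\qquad [x_\la y]=\la^k.
\end{equation}
Then $V_0$ is the $\beta\gamma$-system and $V_1=\HH_2$. The field $x$ generates a commutative subalgebra, the algebra $\CC\{x\}$ of differential polynomials.

Let $\Aff$ be the group of automorphisms preserving the span of $1,x,y$. It is $\CC^2\rtimes SL_2$ for $k=0$ and $\CC^2\rtimes O_2$ for $k=1$. Let $\Tri$ be the group of automorphisms
\begin{equation}\label{eq.tri}
x\mapsto cx+c',\qquad y\mapsto c^{-1}y+c''+\p^k\frac{\delta h}{\delta x},
\end{equation}
where $c\in\CC^\times$, $c',c''\in\CC$, $h\in\CC\{x\}$, and $\delta/\delta x$ is the variational derivative.

\begin{theorem}\label{main.aut}
For $k=0$ and $k=1$, the group $\Aut V_k$ is the free product of $\Aff$ and $\Tri$ amalgamated along their intersection. In particular,
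\[
\Aut\HH_2\cong(U*U)\rtimes(\CC^2\rtimes O_2),
\]
where $U$ is the additive group of the polynomials $\p(\delta h/\delta x)$, $h\in\CC\{x\}$.
\end{theorem}

For $k=0$ this is the chiral counterpart of Dixmier's theorem on the first Weyl algebra \cite{Di,ML} and of the theorem of Jung and van der Kulk on the affine plane \cite{Ju,vdK}.

\subsection{Commutative vectors and endomorphisms}
Dixmier also asked whether every endomorphism of the Weyl algebra is invertible. For two bosons we can answer the same question, because we can find all commutative vectors. Following \cite{MN}, call $P$ a \emph{Heisenberg vector} if $[P_\la P]=\la$.

\begin{theorem}\label{main.end}
{\rm(i)} Every commutative vector of $\HH_2$ is conjugate to an element of $\CC\{x\}$. All Heisenberg vectors of $\HH_2$ are conjugate.

{\rm(ii)} Every endomorphism of $\HH_2$ is an automorphism.

{\rm(iii)} For $n\geq14$, the algebra $\HH_n$ has a non-surjective endomorphism.
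\end{theorem}

Part (iii) uses Alp\"oge's counterexample to the Jacobian conjecture \cite{Al,Ga}. Nothing else in the paper depends on it.

\begin{remark}
We do not determine $\Aut\HH_n$ for $n\geq3$. We also leave open the invertibility of endomorphisms of $V_0$, and of $\HH_n$ for $3\leq n\leq13$.
\end{remark}

\subsection{Organization of the paper}
Section~\ref{sec.prelim} collects facts about differential polynomials and free fields. It also attaches to a commutative element a family of commuting derivations, which is our main tool. Section~\ref{sec.ex} gives examples of automorphisms and of commutative vectors.

Theorem~\ref{main.conf} is proved in Section~\ref{sec.conf}, using Li's filtration \cite{Li}.

Section~\ref{sec.hom} is the core of the paper. There we classify homogeneous commutative elements of the classical limit of $V_k$ by two versions of the Euclidean algorithm. The version for $k=1$ divides differential operators. The version for $k=0$ needs local nilpotency and is in the spirit of Rentschler's theorem \cite{Rn}.

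In Section~\ref{sec.aut} we return to $V_k$ by means of Newton polygons, as in \cite{Di,ML}, and prove Theorems~\ref{main.aut} and~\ref{main.end}.

\section{A short survey of free fields}\label{sec.prelim}

Our references are \cite{K} for vertex algebras and \cite{BDK} for Poisson vertex algebras.

\subsection{Differential polynomials}
For a finite set $u=(u^i)$ of differential indeterminates, $\CC\{u\}$ is the polynomial ring in the variables $u^i_j=\p^ju^i$, and $\fld u$ is its field of fractions. The \emph{degree} of a monomial is the number of its factors. Put
\[
D^{u^i}_f=\sum_j\frac{\p f}{\p u^i_j}\,\p^j,\qquad
\frac{\delta f}{\delta u^i}=(D^{u^i}_f)^*(1),
\]
where $*$ is the formal adjoint. The \emph{order} of $f$ in $u^i$ is the order of $D^{u^i}_f$, with $\ord0=-\infty$. We write $D_f$ for the row of these operators, or for the matrix of them if $f$ is a column. The \emph{symbol} of $\sum c_j\p^j$ is $\sum c_j\la^j$.

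Differential operators form a domain, which embeds into the skew field of pseudodifferential operators. By the chain rule, orders add under composition of non-constant functions of one indeterminate. In particular, a non-constant element of $\fld u$ satisfies no non-trivial differential equation over $\CC$.

We need the exactness of the variational complex of $\CC\{u\}$ in low degrees \cite{BDK}:
\begin{enumerate}
\item[(E0)] All $\delta f/\delta u^i$ vanish if and only if $f\in\CC+\p\,\CC\{u\}$.
\item[(E1)] A column $g$ equals $\delta h/\delta u$ for some $h$ if and only if $D_g=D_g^*$.
\item[(E2)] A skew-adjoint matrix differential operator $\Omega$ equals $D_c-D_c^*$ for some column $c$ if and only if its symbol satisfies, for all $i,j,l$,
\end{enumerate}
\begin{equation}\label{eq.closed}
\sum_n\Big(\la^n\frac{\p\Omega_{lj}(\mu)}{\p u^i_n}-\mu^n\frac{\p\Omega_{li}(\la)}{\p u^j_n}
+(-\la-\mu-\p)^n\frac{\p\Omega_{ji}(\la)}{\p u^l_n}\Big)=0.
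\end{equation}

\subsection{Wick's theorem and leading forms}
The algebras $\HH_n$ and $V_k$ are simple. Any collection of their elements satisfying the defining brackets determines an endomorphism. Normal ordering identifies each of these algebras, as a $\CC[\p]$-module, with the differential polynomials in its generators. In particular we identify $V_k$ with $\PP=\CC\{x,y\}$.

Put $\eps=(-1)^{k+1}$, so that $[y_\la x]=\eps\la^k$. For $f,g$ in $\FF=\fld{x,y}$ let
\begin{equation}\label{eq.master}
\langle f,g\rangle=D^y_g\,\p^k(D^x_f)^*+\eps D^x_g\,\p^k(D^y_f)^*,
\end{equation}
and let $\{f_\la g\}$ be the symbol of this operator. This \emph{classical bracket} makes $\PP$ and $\FF$ Poisson vertex algebras. Formula \eqref{eq.master} holds with respect to any pair of differentially independent generators whose classical brackets are as in \eqref{eq.rel}.

By Wick's theorem, the normally ordered product of $f,g\in V_k$ is $fg$ plus terms with at least one contraction. The bracket $[f_\la g]$ is $\{f_\la g\}$ plus terms with at least two contractions. Each contraction lowers by one both the degree in $x$ and the degree in $y$. The two brackets agree when $f$ or $g$ is linear. Similar statements hold for $\HH_n$ and for tensor powers of $V_0$.

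Given positive integers $a,b$, assign the \emph{weight} $a$ to all $x_j$ and $b$ to all $y_j$. The \emph{leading form} of $P\neq0$ is its homogeneous component of highest weight.

\begin{lemma}\label{leading}
Let $f$ be the leading form of $P\in V_k$.

{\rm(i)} The component of $[P_\la P]$ of weight $2\wt f-a-b$ is $\{f_\la f\}$.

{\rm(ii)} If $P_{(n)}$, $n\geq0$, is locally nilpotent on $V_k$, then the classical operator $f_{(n)}$ is locally nilpotent on $\PP$.
\end{lemma}

\begin{proof}
Every contraction lowers the weight by $a+b$. This gives (i). It also shows that, for a homogeneous $g$, the element $f_{(n)}^jg$ is the component of $P_{(n)}^jg$ of weight $\wt g+j(\wt f-a-b)$. This gives (ii).
\end{proof}

\subsection{Levels}\label{ss.level}
Call $f\in\FF$ \emph{classically commutative} if $\{f_\la f\}=0$. Fix such an $f$ and write
\[
X(u)=\langle f,u\rangle=\sum_{n\geq0}X_n(u)\,\p^n,\qquad u\in\FF.
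\]
The maps $X_n=f_{(n)}/n!$ are derivations of $\FF$. By the Jacobi identity they commute with each other. Moreover,
\begin{equation}\label{eq.chain}
X(\p u)=\p\circ X(u),\qquad X(u)=D^x_uX(x)+D^y_uX(y).
\end{equation}
The \emph{level} of $u$ is $\ell(u)=\ord X(u)$. If $\ell(u)=r\geq0$, then
\begin{equation}\label{eq.level}
\ell(\p^ju)=r+j,\qquad X_{r+j}(\p^ju)=X_r(u)\neq0.
\end{equation}

\subsection{Locally nilpotent derivations}
Let $X$ be a locally nilpotent derivation of a commutative $\CC$-domain $R$. We use the following standard facts \cite{Fr}. The first two follow from the additivity on products of $\max\{j\,|\,X^ju\neq0\}$.
\begin{enumerate}
\item[(L1)] If $uv\neq0$ and $X(uv)=0$, then $Xu=Xv=0$.
\item[(L2)] If $Xu\in vR$ and $Xv\in uR$, then $Xu=0$ or $Xv=0$. In particular, $Xu\in uR$ implies $Xu=0$.
\item[(L3)] If $R$ is a polynomial ring in finitely many variables, then $X$ has zero divergence.
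\end{enumerate}

\section{Examples of Automorphisms and Commutative Vectors}\label{sec.ex}

\subsection{Shears}
\begin{definition}
A rational differential function $g$ of one indeterminate is \emph{admissible} if
\begin{equation}\label{eq.adm}
D_g\p^k+\eps\,\p^kD_g^*=0.
\end{equation}
\end{definition}

By \eqref{eq.master}, this says that $x+g(y)$ is classically commutative. It also says the same of $y+g(x)$.

\begin{lemma}\label{admissible}
The admissible polynomials in $x$ are exactly $c+\p^k(\delta h/\delta x)$, where $c\in\CC$ and $h\in\CC\{x\}$.
\end{lemma}

\begin{proof}
For $k=0$ this is (E1). Let $k=1$. Applying \eqref{eq.adm} to $1$, we see that $\delta g/\delta x$ is constant. By (E0), $g=c+c_1x+\p g_1$. For such a $g$, equation \eqref{eq.adm} reads $2c_1\p+\p(D_{g_1}-D_{g_1}^*)\p=0$. Comparing orders, this holds if and only if $c_1=0$ and $D_{g_1}=D_{g_1}^*$. Now use (E1).
\end{proof}

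\begin{example}\label{ex.shear}
Let $g$ be an admissible polynomial. No double contractions occur in the bracket of $y+g(x)$ with itself. Hence $x\mapsto x$, $y\mapsto y+g(x)$ is an endomorphism of $V_k$, and replacing $g$ with $-g$ gives its inverse. The same applies to $x\mapsto x+g(y)$, $y\mapsto y$. We call these automorphisms \emph{shears}. A linear polynomial $q(\p)x$ is admissible when $q$ is even ($k=0$) or odd ($k=1$).

The two kinds of shears are conjugate by the \emph{swap} $x\mapsto y$, $y\mapsto\eps x$, which lies in $\Aff$.
\end{example}

An automorphism is \emph{tame} if it lies in the group generated by $\Aff$ and $\Tri$. Each shear, and the swap, also defines by substitution an automorphism of $\PP$ that preserves the classical bracket. Suppose that this substitution is homogeneous for the weights $(a,b)$. Then, by Wick's theorem, it takes the leading form of $P$ to the leading form of the image of $P$.

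\begin{lemma}\label{triangular}
An endomorphism $\phi$ of $V_k$ with $\phi(x)\in\CC\{x\}$ has the form \eqref{eq.tri}.
\end{lemma}

\begin{proof}
Put $P=\phi(x)$ and $Q=\phi(y)$. Since $[P_\la Q]=\la^k$, the element $P$ is not constant and $Q$ has degree $n\geq1$ in $y$. Let $Q_n$ be its component of that degree. The component of $[P_\la Q]$ of degree $n-1$ in $y$ is the symbol of the non-zero operator $D^y_{Q_n}\p^kD_P^*$. Hence $n=1$ and $D^y_Q\p^kD_P^*=\p^k$.

Comparing orders and leading coefficients, we find that $D_P=c$ and $D^y_Q=c^{-1}$ are constants. So $P=cx+c'$ and $Q=c^{-1}y+g(x)$. As $Q$ is commutative, $g$ is admissible.
\end{proof}

In particular, the maps \eqref{eq.tri} do form a group: it is the stabilizer of the span of $1$ and $x$.

\subsection{Other commutative vectors}
\begin{example}\label{ex.wak}
In $V_0$ consider $P=xy^2+2\p y$, one of the Wakimoto currents at the critical level. Single contractions contribute $4(y^2\la+yy_1)$ to $[P_\la P]$, and double contractions cancel this. So $P$ is commutative. Since $P_{(0)}y^j=jy^{j+1}$, the operator $P_{(0)}$ is not locally nilpotent. Hence $P$ is not conjugate to an element of $\CC\{x\}$. This is why the case $k=0$ will need an extra hypothesis.
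\end{example}

\section{Conformal Vectors}\label{sec.conf}

In this section $\HH=\HH_n$, and $e^1,\dots,e^n$ is an orthonormal basis of $\hh$.

\subsection{Two intrinsic structures}
\begin{lemma}\label{zeromode}
For all $v\in\HH$ we have $v_{(0)}\hh\subset\p\HH$. Moreover, $v_{(0)}=0$ if and only if $v\in\CC+\hh+\p\HH$.
\end{lemma}

\begin{proof}
Brackets with linear elements are classical, so $v_{(0)}e^i=\p(\delta v/\delta e^i)$. The derivation $v_{(0)}$ therefore vanishes exactly when all $\delta v/\delta e^i$ are constant. Now apply (E0).
\end{proof}

Following \cite{Li}, let $F^p$ be the span of the vectors
\[
u^1_{(-1-j_1)}\cdots u^m_{(-1-j_m)}1,\qquad u^i\in\HH,\quad j_i\geq0,\quad j_1+\dots+j_m\geq p.
\]

\begin{lemma}\label{lifilt}
The space $F^p$ is spanned by the monomials with at least $p$ derivatives. Hence $\bigcap_pF^p=0$, and $\bigoplus_pF^p/F^{p+1}$ is the differential algebra $\CC\{e^1,\dots,e^n\}$.
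\end{lemma}

\begin{proof}
These monomials clearly lie in $F^p$. The number of derivatives in a monomial is its standard conformal weight minus its degree. Let $u,v$ be monomials with $p$ and $q$ derivatives. Then a term of $u_{(-1-j)}v$ with $d$ contractions has $p+q+j+2d$ derivatives. This proves the reverse inclusion, and shows that contractions disappear in the associated graded algebra.
\end{proof}

\subsection{Proof of Theorem~\ref{main.conf}}
Let $\nu$ be a conformal vector, and let $\HH=\bigoplus_{\Delta\in\CC}\HH^\Delta$ be the decomposition into eigenspaces of $\nu_{(1)}$. The $j$-th product maps $\HH^\Delta\times\HH^{\Delta'}$ to $\HH^{\Delta+\Delta'-j-1}$. Hence $\CC+\p\HH$ and all the $F^p$ are graded subspaces.

Since $\nu_{(0)}=\omega_{(0)}$, Lemma~\ref{zeromode} gives $\nu=\omega+c+h+\p J$ with $c\in\CC$, $h\in\hh$, $J\in\HH$. Therefore
\[
\nu_{(1)}e^i=e^i+(h,e^i)-J_{(0)}e^i\equiv e^i\pmod{\CC+\p\HH}.
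\]
Let $\tilde e^i$ be the component of $e^i$ in $\HH^1$. Then $\tilde e^i\equiv e^i$ modulo $\CC+\p\HH$. In particular $\tilde e^i_{(0)}=0$, and the image of $\tilde e^i$ in $F^0/F^1$ is $e^i$ plus a constant.

By Lemma~\ref{lifilt}, $\bigoplus F^p/F^{p+1}$ is the algebra of differential polynomials in these images, and each of them has $\nu$-weight one. So for a fixed $\Delta$ the chain $F^p\cap\HH^\Delta$ stabilizes. It stabilizes at $0$, because $\bigcap F^p=0$. It follows that the ordered monomials in the derivatives of the $\tilde e^i$ form a basis of $\HH$. Thus all $\nu$-weights are non-negative integers, $\HH^0=\CC$, and the $\tilde e^i$ span $\HH^1$ and generate $\HH$.

Consequently $[u_\la v]=\la(u,v)'$ on $\HH^1$ for some symmetric form. An element of its kernel would be central, and the centre of $\HH$ is $\CC$, so the form is non-degenerate. Any isometry $\hh\to\HH^1$ now extends to a surjective endomorphism of the simple algebra $\HH$, i.e.\ to an automorphism.

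We may therefore assume that $\nu$ defines the standard grading. Then $\nu-\omega$ has weight two and a vanishing zero mode, so it lies in $\p\hh$ by Lemma~\ref{zeromode}.

Finally, all the $\omega_h$ define the standard grading. An automorphism taking $\omega_h$ to $\omega_{h'}$ thus preserves $\hh$ and belongs to $O(\hh)$. This group fixes $\omega$, and the theorem follows.\qed

\section{Homogeneous Commutative Elements}\label{sec.hom}

All brackets in this section are classical, and shears act by substitution. Our goal is the following statement.

\begin{proposition}\label{homogeneous}
Let $f\in\PP$ be classically commutative, homogeneous for weights $a\geq b$, and dependent on both $x$ and $y$. If $k=0$, assume also that all $f_{(n)}$, $n\geq0$, are locally nilpotent on $\PP$. Then $b$ divides $a$, and $f$ can be taken into $\CC\{x\}$ by a sequence of homogeneous shears and, if $a=b$, swaps.
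\end{proposition}

We use the notation of Subsection~\ref{ss.level}.

\subsection{Two bosons: the division step}
Here $k=1$, so the bracket is symmetric in $x$ and $y$. The next lemma allows rational functions and does not assume $a\geq b$.

\begin{lemma}\label{division}
Let $f\in\FF$ be homogeneous and classically commutative, of order $r$ in $x$ and $s$ in $y$, where $0\leq r\leq s$. Then $r<s$, and there is an admissible $g\in\fld y$ of order $s-r$, homogeneous of weight $a$, with the following property. Written in terms of $v=x+g$ and $y$, the function $f$ has order $r$ in $v$ and order less than $r$ in $y$.
\end{lemma}

\begin{proof}
Put $A=D^x_f$ and $B=D^y_f$. Consider the pseudodifferential operator $M=A^{-1}B$ of order $s-r$. Write $M=q+R$, where $q=\sum q_j\p^j$ is a differential operator and $\ord R<0$. The equation $\langle f,f\rangle=0$ says that
\begin{equation}\label{eq.M}
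M\p+\p M^*=0.
\end{equation}
Its leading term shows that $s-r$ is odd, so $r<s$. Since $X(f)=0$, formula \eqref{eq.chain} gives
\begin{equation}\label{eq.XM}
X(x)=-MX(y),\qquad X(u)=(D^y_u-D^x_uM)X(y).
\end{equation}
Here $X(y)=\p A^*$ has order $r+1$.

\emph{Step 1: the coefficients of $A$ have level at most $2r$.} Let $c(\mu)=\sum_{n\leq r}c_n\mu^n$ be the symbol of $A^*$. Then $\{f_\mu y\}=(\mu+\p)c(\mu)$, and so
\[
\{f_\la\{f_\mu y\}\}=(\la+\mu+\p)\{f_\la c(\mu)\}.
\]
The left-hand side is symmetric in $\la$ and $\mu$, and $\la+\mu+\p$ is injective on $\FF[\la,\mu]$. Hence $\{f_\la c(\mu)\}$ is symmetric, and its degree in $\la$ is at most $r$. Thus $\ell(c_n)\leq r$. The coefficients $f_i=\p f/\p x_i$ of $A=\sum(-\p)^n\circ c_n$ are linear combinations of the $\p^jc_n$ with $j\leq r$, which proves the claim.

\emph{Step 2: all $q_j$ lie in $\fld y$.} Let $z$ be a new differential indeterminate and put $E(u)=D^x_u(z)$. The derivation $E:\FF\to\fld{x,y,z}$ commutes with $\p$. Applied to coefficients, it therefore acts as a derivation on pseudodifferential operators. Since mixed partial derivatives commute, $E(A)=\sum z_iD^x_{f_i}$ and $E(B)=\sum z_iD^y_{f_i}$. By \eqref{eq.XM},
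\[
E(M)=A^{-1}\big(E(B)-E(A)M\big)=A^{-1}\Big(\sum_iz_iX(f_i)\Big)X(y)^{-1}.
\]
By Step 1 this has order at most $-r+2r-(r+1)=-1$. Hence $E(q)=0$, as required.

\emph{Step 3: $q=D_g$ for some $g$.} Regard the $x_j,y_j$ as independent variables and consider the $1$-form $\theta=dx+\sum q_j\,dy_j$. The value $\theta(X_n)$ is the coefficient of $\p^n$ in $X(x)+qX(y)=-RX(y)$. This operator has order at most $r$, so $\theta(X_n)=0$ for $n>r$. As the $X_n$ commute, $d\theta(X_m,X_n)=0$ for $m,n>r$.

By Step 2, $d\theta$ involves only $dy_0,\dots,dy_N$ for some $N$. By \eqref{eq.level}, the matrix $\big(X_{r+1+i}(y_j)\big)_{0\leq i,j\leq N}$ is triangular with non-zero diagonal. Hence $d\theta=0$. The $q_j$ are homogeneous of weight $a-b$, so Euler's formula shows that $g=(b/a)\sum q_jy_j$ satisfies $\p g/\p y_j=q_j$.

\emph{Step 4: conclusion.} By \eqref{eq.M}, the skew-adjoint differential operator $q\p+\p q^*=-(R\p+\p R^*)$ has order at most $0$. So it vanishes, and $g$ is admissible. In the coordinates $v,y$, the operators $D^v_f$ and $D^y_f$ are $A$ and $B-Aq=AR$. The latter has order less than $r$.
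\end{proof}

\subsection{Proof of Proposition~\ref{homogeneous} for $k=1$}
Let $r$ and $s$ be the orders of $f$ in $x$ and $y$. A homogeneous rational function has integral degree. So if $r>s$, Lemma~\ref{division} with $x$ and $y$ exchanged shows that $a$ divides $b$. Then $a=b$ and we can apply the swap. Thus assume $r\leq s$.

The lemma gives a function $g$ of degree $m=a/b$, so $m$ is an integer. The generators $v=x+g$ and $y$ of $\FF$ again satisfy \eqref{eq.rel}, and the lemma can be applied to them with their roles exchanged. The orders decrease, so this process stops. It yields a sequence
\[
u^0=x,\quad u^1=y,\quad u^{i+1}=u^{i-1}+g_i(u^i)\quad(1\leq i\leq N),\qquad f=\Phi(u^{N+1}).
\]
Here $g_1=g$ and $u^2=v$, each $g_i$ is a rational function of positive order, and $\Phi$ is a non-constant rational function. If $N\geq2$, then $g_2$ has degree $1/m$. Hence $N=1$ unless $m=1$.

We claim that $g$ is a polynomial. Let $\OO$ be the localization of $\CC\{v,y\}$ at the ideal generated by all $y_j$. Setting $y=0$ defines a differential homomorphism $\OO\to\fld v$. If $u\in\OO$ has a non-constant image, then every rational differential function of $u$ lies in $\OO$. The images of $u^1$ and $u^2$ are $0$ and $v$. By induction, $u^2,\dots,u^{N+1}$ lie in $\OO$ and have non-constant images of strictly increasing orders. Therefore $f\in\OO$, and its image $\Psi(v)$ is not constant.

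If $m>1$, then $f=\Psi(v)$. If $m=1$, then $f\equiv\Psi(v)+\sum b_j(v)y_j$ modulo the square of the maximal ideal of $\OO$, for some $b_j\in\fld v$. Now replace $y$ with $ty$, where $t$ is a constant parameter, and keep $x$ fixed. This sends $v$ to $x+t^mg$ and maps $\OO$ into $\FF[[t]]$. The coefficient of $t^m$ in $f(x,ty)$ is
\[
\sum_j\frac{\p\Psi(x)}{\p x_j}\,\p^jg\;+\;\sum_jb_j(x)y_j,
\]
where the second sum is absent if $m>1$. Since $f$ is a polynomial, the first sum is a polynomial in the $y_j$ over $\fld x$.

An irreducible polynomial $\pi\in\CC\{y\}$ of order $e$ does not divide $\p\pi$, because it does not divide the coefficient $\p\pi/\p y_e$ of $y_{e+1}$. So if $g$ had a pole of order $d>0$ along $\pi$, then $\p^jg$ would have a pole of order exactly $d+j$. The first sum would then have a pole, since $\Psi$ is not constant. This proves the claim.

Thus $x\mapsto x-g$ is a homogeneous shear. It takes $f$ to a polynomial which either lies in $\CC\{x\}$ or satisfies the hypotheses with a smaller value of $r+s$. Induction completes the proof.\qed

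\subsection{The $\beta\gamma$-system: lowering the level}
Now $k=0$ and $f$ is as in Proposition~\ref{homogeneous}. So the $X_n$ are commuting, homogeneous, locally nilpotent derivations of $\PP$. By \emph{coordinates} we mean a pair of differentially independent homogeneous elements $u,v$ with $\PP=\CC\{u,v\}$. Their brackets are not prescribed.

\begin{lemma}\label{lowering}
Let $u,v$ be coordinates with $X(u)\neq0$ and $X(v)\neq0$. Then the level of one of them can be lowered by adding to it a homogeneous differential polynomial, of the same weight, in the other.
\end{lemma}

\begin{proof}
We may assume that $r=\ell(v)\leq s=\ell(u)$. Write
\[
X_r(v)=G\alpha,\qquad X_s(u)=-G\beta,
\]
where $G,\alpha,\beta\in\PP$ are non-zero and homogeneous, and $\alpha,\beta$ are coprime. Since the $X_n$ commute, $X_n$ kills $G\alpha$ for $n>r$ and $G\beta$ for $n>s$. By (L1),
\begin{equation}\label{eq.kill}
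X_nG=X_n\alpha=0\quad(n>r),\qquad X_n\beta=0\quad(n>s).
\end{equation}
Let $\PP_n$ be the polynomial ring in those $u_j$ and $v_j$ that have level at most $n$. By \eqref{eq.level}, for $n\geq s$ the restriction of $X_n$ to $\PP_n$ is $G\delta_n$, where
\[
\delta_n=\alpha\frac{\p}{\p v_{n-r}}-\beta\frac{\p}{\p u_{n-s}}.
\]

We first show that $\alpha,\beta\in\PP_s$. Suppose that $\alpha,\beta\in\PP_n$ with $n>s$. Let $L$ be an algebraic closure of the fraction field of $\PP_{n-1}$. View $\delta_n$ as a vector field on the plane $L^2$ with coordinates $u_{n-s},v_{n-r}$. It kills its own coefficients, so it defines an action of the additive group whose non-trivial orbits are straight lines. Distinct orbits are disjoint, so these lines are parallel and $\beta/\alpha\in L$. By Gauss's lemma, $\alpha$ and $\beta$ remain coprime over $L$. Hence both lie in $L$, and so in $\PP_{n-1}$. Descending on $n$ gives $\alpha,\beta\in\PP_s$.

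\emph{Case $r<s$.} Let $\pi$ be an irreducible factor of $\alpha$. By \eqref{eq.kill} and (L1), $\ell(\pi)\leq r$. The equation $\delta_s\pi=0$ shows that $\pi$ divides $\beta\,\p\pi/\p u$. Hence $\p\pi/\p u=0$, i.e.\ $\pi\in\CC\{v\}$. Then $\ell(\pi)$ is $r$ plus the order of $\pi$, so $\pi$ is proportional to $v-c$ for some $c\in\CC$. But $X_r(v-c)=G\alpha$ is a non-zero multiple of $v-c$, contrary to (L2). Thus $\alpha$ is constant, say $\alpha=1$.

Since $X_sG=0$, we have $X_s^j=G^j\delta_s^j$ on $\PP_s$. So $\delta_s$ is a locally nilpotent derivation of $\PP_s$. By (L3), $\p\beta/\p u=0$, i.e.\ $\beta\in\CC[v_0,\dots,v_{s-r}]$. Let $g$ be a homogeneous antiderivative of $\beta$ with respect to $v_{s-r}$ in this ring. Then $\wt g=\wt u$ and $\ell(u+g)<s$.

\emph{Case $r=s$.} Here $\PP_s=\CC[u,v]$. Put $h=(\wt u)\,u\alpha+(\wt v)\,v\beta$. If $h=0$, then $v$ divides $X_r(v)$, contrary to (L2). So $h$ is not constant. We have $\wt\beta-\wt\alpha=\wt u-\wt v$, and Euler's formula gives
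\[
\delta_rh=\Big(\frac{\p\alpha}{\p v}-\frac{\p\beta}{\p u}\Big)h.
\]
By (L2) and (L1), $X_r$ kills the irreducible factors of $h$. These are homogeneous and cannot be multiples of $u$ or $v$. Hence $X_r(u^p-cv^q)=0$ for some $c\neq0$ and $p,q\geq1$. If $p,q\geq2$, this equation forces $v\mid X_ru$ and $u\mid X_rv$, contrary to (L2). So $p=1$ or $q=1$. Up to a scalar, $u^p-cv^q$ is then the required coordinate of level less than $r$.
\end{proof}

\subsection{Proof of Proposition~\ref{homogeneous} for $k=0$}
Start from $x,y$ and apply Lemma~\ref{lowering} repeatedly. We reach coordinates $w,w'$ with $X(w)=0$ and $X(w')\neq0$. In these coordinates $0=X(f)=D^{w'}_fX(w')$, so $f=\Phi(w)$ for a non-constant polynomial $\Phi$. Then $0=\langle f,w\rangle=\langle w,w\rangle D_\Phi(w)^*$. Hence $w$ is classically commutative.

Let $a>b$. The only homogeneous changes available add polynomials in $y$ to $x$. As $f$ depends on both variables, $w=x+g(y)$ with $g\neq0$. Thus $b$ divides $a$, the polynomial $g$ is admissible, and a homogeneous shear takes $w$ to $x$.

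Let $a=b$. All the changes are linear, so $w=p(\p)x+q(\p)y$ with $p,q$ coprime and non-zero. Commutativity means that $q(\la)p(-\la)=p(\la)q(-\la)$. Hence $p$ and $q$ are both even or both odd, and coprimality excludes the latter. The Euclidean algorithm in $\CC[\p^2]$ is a sequence of linear shears, and it takes $w$ to a scalar multiple of $x$ or of $y$. In the second case apply the swap.\qed

\section{Automorphisms and Endomorphisms}\label{sec.aut}

\subsection{Reduction of commutative vectors}
\begin{proposition}\label{reduction}
Let $P\in V_k$ be commutative. If $k=0$, assume also that all $P_{(n)}$, $n\geq0$, are locally nilpotent. Then a tame automorphism takes $P$ into $\CC\{x\}$.
\end{proposition}

\begin{proof}
The hypotheses are invariant under automorphisms. Let $m$ and $n$ be the degrees of $P$ in $x$ and in $y$. We induct on $m+n$. Using the swap, we may assume that $1\leq m\leq n$.

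By Lemma~\ref{leading} and Proposition~\ref{homogeneous}, a leading form of $P$ cannot involve both variables unless one weight divides the other. Take $a/b$ large and non-integral. The leading form then has degree $m$ in $x$, so it is free of $y$. Thus $P$ contains a monomial in $x$ alone of degree $m$. Likewise it contains a monomial in $y$ alone of degree $n$.

Now take $(a,b)=(n,m)$. These two monomials have weight $mn$, and no monomial of $P$ in one variable has greater weight. Suppose that the weight of $P$ exceeds $mn$. Then every monomial of its leading form involves both variables. This remains true for all nearby ratios $a/b$, which is impossible. So the leading form has weight $mn$ and involves both variables.

By Proposition~\ref{homogeneous}, there is a tame $\tau$ such that the leading form of $\tau(P)$ lies in $\CC\{x\}$ and has weight $mn$. Then $\tau(P)$ has degree $m$ in $x$ and degree less than $n$ in $y$.
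\end{proof}

\subsection{Proof of Theorem~\ref{main.aut}}
Let $\phi\in\Aut V_k$. The operators $x_{(n)}$, $n\geq0$, lower the degree, so $\phi(x)$ satisfies the hypotheses of Proposition~\ref{reduction}. Hence $\tau\phi(x)\in\CC\{x\}$ for a tame $\tau$. By Lemma~\ref{triangular}, $\tau\phi\in\Tri$. Thus $\Aff$ and $\Tri$ generate $\Aut V_k$.

It remains to show that a product $\phi=\sigma_1\rho_1\sigma_2\cdots\rho_{l-1}\sigma_l$ does not lie in $\Aff$ when $l\geq1$, $\sigma_i\in\Tri\setminus\Aff$ and $\rho_i\in\Aff\setminus\Tri$. We use the usual degree argument (cf.\ \cite{vdK}, and \cite{DNU} for differential polynomials).

For a non-constant $P$ put $|P|=(d,e)$, where $d$ is the degree of $P$ and $e$ is the largest number of derivatives in a monomial of $P$ of degree $d$. Order these pairs lexicographically. Let $\psi$ be an automorphism with $|\psi(x)|=(d,e)$, and let $g\in\CC\{x\}$ have $|g|=(d',e')$. Substituting the top component of $\psi(x)$ into that of $g$ gives a non-zero polynomial. Hence $|\psi(g)|=(dd',ed'+e')$. This exceeds $|\psi(x)|$ unless $g\in\CC x+\CC$.

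Therefore, if $|\psi(y)|\leq|\psi(x)|$ and $\sigma\in\Tri\setminus\Aff$, then
\[
|\psi\sigma(y)|>|\psi\sigma(x)|=|\psi(x)|.
\]
If moreover $\rho\in\Aff\setminus\Tri$, then $\rho(x)$ involves $y$, so that $|\psi\sigma\rho(y)|\leq|\psi\sigma\rho(x)|=|\psi\sigma(y)|$. Starting from $\psi=1$, we obtain $|\phi(y)|>(1,0)$. Hence $\phi\notin\Aff$.

For $k=1$, the subgroup $\Aff\cap\Tri$ has index two in $\Aff$, and $\Tri=U\rtimes(\Aff\cap\Tri)$. The amalgam is then $(U*U)\rtimes\Aff$, where the two copies of $U$ are exchanged by the swap.\qed

\subsection{Proof of Theorem~\ref{main.end}(i) and (ii)}
The statement on commutative vectors is Proposition~\ref{reduction}. If $\phi$ is an endomorphism of $\HH_2=V_1$, then $\phi(x)$ is commutative. So $\tau\phi(x)\in\CC\{x\}$ for some automorphism $\tau$, and Lemma~\ref{triangular} gives (ii).

Let $P$ be a Heisenberg vector. It involves both $x$ and $y$. Suppose that its degree exceeds one. Then any leading form $f$ involving both variables has $2\wt f>a+b$, and so is classically commutative by Lemma~\ref{leading}. The proof of Proposition~\ref{reduction} therefore applies until the degree drops to one.

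We may thus assume that $P=p(\p)x+q(\p)y+c$, where $p(\la)q(-\la)+p(-\la)q(\la)=1$. If $\deg p+\deg q>0$, the leading terms cancel. Then $\deg p-\deg q$ is odd, and a linear shear lowers the larger degree. We end with constants $p,q$ such that $2pq=1$, and an element of $\Aff$ takes $P$ to $(x+y)/\sqrt2$.\qed

\subsection{Large rank}
We first lift differential substitutions to $V_0^{\otimes m}$. For substitutions of order zero this is familiar from the theory of chiral differential operators \cite{GMS}. Write the generators of $V_0^{\otimes m}$ as columns $x=(x^i)$ and $y=(y^i)$, and put $S=\CC\{y\}$.

\begin{lemma}\label{lift}
Let $F\in S^m$ be equal to $y$ plus terms of degree at least two, and suppose that the matrix $D_F$ is invertible over $S[\p]$. Then for some $c\in S^m$ there is an endomorphism of $V_0^{\otimes m}$ with
\[
y\mapsto F,\qquad x\mapsto(D_F^{-1})^*x+c.
\]
\end{lemma}

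\begin{proof}
Put $z=(D_F^{-1})^*x$. For $g\in S$, only single contractions occur in $[z^i{}_\la g]$, and this bracket is the symbol of the $i$-th entry of $D_gD_F^{-1}$. In particular $[z^i{}_\la F^j]=\delta_{ij}$. By the Jacobi identity, each coefficient $w$ of $[z^i{}_\la z^j]$ commutes with $F$. It has degree at most one in $x$, so $D^x_wD_F^*=0$ and $w\in S$. Thus $[z^i{}_\la z^j]=\Omega_{ji}(\la)$ for a skew-adjoint matrix $\Omega$ over $S[\p]$. The entries of $z+c$ commute if and only if
\begin{equation}\label{eq.anomaly}
D_cD_F^{-1}-(D_cD_F^{-1})^*=-\Omega.
\end{equation}

In the completion $\hat S$ of $S$ with respect to the degree, the $F^i$ are differential coordinates, and $D_cD_F^{-1}$ is the operator $D_c$ computed in these coordinates. The Jacobi identity for $z^i,z^j,z^l$ is exactly \eqref{eq.closed} with $u=F$. Applying (E2) degree by degree, we obtain a solution $c\in\hat S^m$ of \eqref{eq.anomaly}.

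Now put $\gamma=D_F^*(c)$. The operator $D_\gamma-D_F^*D_c$ is obtained by differentiating $\delta(\sum c^iF^i)/\delta y$ with $c$ held fixed throughout, so it is self-adjoint. Hence \eqref{eq.anomaly} is equivalent to
\[
D_\gamma-D_\gamma^*=-D_F^*\,\Omega\,D_F.
\]
The right-hand side has polynomial coefficients, and the equation splits according to the degree in $y$. Dropping the components of $\gamma$ of large degree gives a polynomial solution $\gamma$. Then $c=(D_F^*)^{-1}\gamma$ lies in $S^m$ and solves \eqref{eq.anomaly}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main.end}(iii)]
By \cite{Al} (see also \cite{Ga}), there is a non-injective polynomial map $K:\CC^3\to\CC^3$ whose Jacobian determinant is a non-zero constant. After an affine change, $K(u)=u+N(u)$, where $N$ has no terms of degree less than two.

Take $m=7$ and write $y=(\xi,\eta,t)$, where $\xi$ and $\eta$ are triples. Put $t'=\p t$ and
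\[
u=\xi-t\eta,\qquad h=N(t'u)/t'^2,\qquad G=(th,h,0),\qquad F=y+\p G.
\]
All of these are polynomial. The $(\xi,\eta)$-block of $D_F$ is $1+IJL$, where
\[
I=\begin{pmatrix}\p\circ t\\ \p\end{pmatrix},\qquad J=N'(t'u)/t',\qquad L=\begin{pmatrix}1&-t\end{pmatrix},
\]
and $N'$ is the Jacobian matrix. Since $LI=t'$, the matrix $1+LIJ=K'(t'u)$ is invertible over $S$. Hence $1+IJL$ is invertible over $S[\p]$, and so is the block triangular matrix $D_F$. Let $\phi$ be the endomorphism given by Lemma~\ref{lift}.

The fields $y^i$ and $\p x^i$ generate a subalgebra $W\cong\HH_{14}$. From $D_F=1+\p D_G$ we get $(D_F^{-1})^*=1+(D_GD_F^{-1})^*\p$. Thus the entries of $\phi(x)-x$ lie in $W$, and $\phi(W)\subset W$.

Suppose that $\phi(W)=W$, so that $\phi$ is an automorphism of $W$. The subalgebra $S$ is its own commutant in $W$, hence so is $\phi(S)$. As $\phi(S)\subset S$, this forces $\phi(S)=S$. Then $y$ is a differential polynomial in $F$, and $F$ is injective on $7$-tuples of polynomials in one variable $s$, with $\p=d/ds$. But for $u\in\CC^3$ we have $F(u,0,s)=(K(u),0,s)$, a contradiction.

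For $n>14$ use $\HH_n=\HH_{14}\otimes\HH_{n-14}$.
\end{proof}

\begin{thebibliography}{DNU}

\bibitem[Al]{Al} L.~Alp\"oge, An explicit counterexample to the Jacobian conjecture, announcement, July 2026.

\bibitem[BDK]{BDK} A.~Barakat, A.~De Sole, V.~G.~Kac, Poisson vertex algebras in the theory of Hamiltonian equations, \textit{Japan. J. Math.} \textbf{4} (2009), pp. 141--252.

\bibitem[CL]{CL} Y.~Chu, Z.~Lin, Moduli spaces of conformal structures on Heisenberg vertex algebras, \texttt{arXiv:1812.11378}.

\bibitem[Di]{Di} J.~Dixmier, Sur les alg\`ebres de Weyl, \textit{Bull. Soc. Math. France} \textbf{96} (1968), pp. 209--242.

\bibitem[DNU]{DNU} B.~A.~Duisengaliyeva, A.~S.~Naurazbekova, U.~U.~Umirbaev, Tame and wild automorphisms of differential polynomial algebras of rank 2, \textit{Fundam. Prikl. Mat.} \textbf{22(4)} (2019), pp. 101--114.

\bibitem[Fr]{Fr} G.~Freudenburg, \textit{Algebraic theory of locally nilpotent derivations}, second edition, Springer, Berlin, 2017.

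\bibitem[Ga]{Ga} S.~Gao, Counterexamples to the Jacobian conjecture in dimensions greater than two, \texttt{arXiv:2608.00222}.

\bibitem[GMS]{GMS} V.~Gorbounov, F.~Malikov, V.~Schechtman, Gerbes of chiral differential operators, \textit{Math. Res. Lett.} \textbf{7} (2000), pp. 55--66.

\bibitem[Ju]{Ju} H.~W.~E.~Jung, \"Uber ganze birationale Transformationen der Ebene, \textit{J. Reine Angew. Math.} \textbf{184} (1942), pp. 161--174.

\bibitem[K]{K} V.~G.~Kac, \textit{Vertex algebras for beginners}, second edition, AMS, Providence, RI, 1998.

\bibitem[Li]{Li} H.~Li, Abelianizing vertex algebras, \textit{Comm. Math. Phys.} \textbf{259} (2005), pp. 391--411.

\bibitem[Ln]{Ln} B.~H.~Lian, On the classification of simple vertex operator algebras, \textit{Comm. Math. Phys.} \textbf{163} (1994), pp. 307--357.

\bibitem[ML]{ML} L.~Makar-Limanov, On automorphisms of Weyl algebra, \textit{Bull. Soc. Math. France} \textbf{112} (1984), pp. 359--363.

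\bibitem[MN]{MN} A.~Matsuo, K.~Nagatomo, A note on free bosonic vertex algebra and its conformal vectors, \textit{J. Algebra} \textbf{212} (1999), pp. 395--418.

\bibitem[Mo]{Mo} Y.~Moriwaki, On classification of conformal vectors in vertex operator algebra and the vertex algebra automorphism group, \texttt{arXiv:1810.04899}.

\bibitem[Rn]{Rn} R.~Rentschler, Op\'erations du groupe additif sur le plan affine, \textit{C. R. Acad. Sci. Paris S\'er. A} \textbf{267} (1968), pp. 384--387.

\bibitem[vdK]{vdK} W.~van der Kulk, On polynomial rings in two variables, \textit{Nieuw Arch. Wisk. (3)} \textbf{1} (1953), pp. 33--41.

\end{thebibliography}
\end{document}
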